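\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathscr S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ex}{\mathbb E}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Traces of Modulation and $\alpha$-Modulation Spaces\\ for All Exponents}

\bigskip
\begin{minipage}{13cm}\footnotesize
{\bf Abstract.} We solve the trace problem for the $\alpha$-modulation spaces $M^{s,\alpha}_{p,q}$, for all $0\le\alpha<1$, $0<p,q\le\infty$, $s\in\R$ and every codimension. We determine when the trace exists, what its range is, which $\alpha$-modulation spaces contain the range, and when there is a bounded linear extension operator. We also find the range and decide the existence of a linear extension for all anisotropic modulation spaces $M^s_{p,q,r}$.
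\end{minipage}
\end{center}

\section{Introduction}

Modulation spaces \cite{Fe} and Besov spaces are defined by cutting the frequency space into pieces and taking a weighted $\ell^q(L^p)$ norm. At distance $R$ from the origin the pieces have size $1$ and $R$, respectively. Pieces of size $R^\alpha$ give Gr\"obner's $\alpha$-modulation spaces $M^{s,\alpha}_{p,q}$ \cite{Gr}. Precise definitions are in Section 2.

Let $n=d+m$ with $d,m\ge1$, and write $x=(\bar x,y)\in\R^d\times\R^m$.

\begin{defn}
The trace \emph{exists} on a space $X\subset\Sc'(\R^n)$ if $\Tr:f\mapsto f(\cdot,0)$ is continuous from $(\Sc,\|\cdot\|_X)$ to $\Sc'(\R^d)$. Whenever this happens below, we shall see that $X\subset C(\R^m;\Sc'(\R^d))$, and $\Tr f$ denotes the value of $f\in X$ at $y=0$. The range $\Tr X$ carries the quotient quasi-norm. We call $\Tr$ a \emph{retraction} if it has a bounded linear right inverse on its range.
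\end{defn}

The traces of Besov spaces are known; see Frazier and Jawerth \cite{FJ} and, for the borderline cases, Farkas, Johnsen and Sickel \cite{FJS}. Traces of modulation spaces go back to Feichtinger \cite{Fe} and Triebel \cite{T1}. In particular, $\Tr M^s_{p,q}=M^{s-1/q'}_{p,q}$ if $m=1$, $p,q\ge1$ and $s>1/q'$. For $m=1$, Feichtinger, Huang and Wang \cite{FHW} proved that $\Tr$ is a retraction from the anisotropic space $M^s_{p,q,r}$ onto $M^s_{p,q}$ when $r=p\wedge q\wedge1$. They also proved that
\begin{equation}\label{old}
\Tr:M^{t+\alpha/p,\alpha}_{p,p\wedge q\wedge1}(\R^n)\to M^{t,\alpha}_{p,q}(\R^{n-1})
\end{equation}
is bounded for $t\ge\alpha d\,(1/q+(1/p-1)_+)$, and gave estimates with a loss for smaller $t$. Cunanan and Tsutsui \cite{CT} carried the first result over to Wiener amalgam spaces. Toft, Bhimani and Manna \cite{TBM} gave sufficient conditions for $\alpha=0$ with general moderate weights. For $0<\alpha<1$ we know of no improvement on \cite{FHW}.

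Our first result extends the main theorem of \cite{FHW} to every $r$.

\begin{thm}\label{A}
Let $0<p,q,r\le\infty$ and $s\in\R$. The trace exists on $M^s_{p,q,r}(\R^n)$ if and only if $r\le1$. Let $r\le1$.

{\rm(i)} If $r\le p$ or $r\ge q$, then $\Tr$ is a retraction onto $M^s_{p\vee r,q\vee r}(\R^d)$.

{\rm(ii)} If $p<r<q$, then $\Tr$ is not a retraction. For $r=1$ its range is the closure of $M^s_{p,q}$ in $M^s_{1,q}$, which is $M^s_{1,q}$ if $q<\infty$. For $r<1$ its range consists of the $g\in\Sc'(\R^d)$ with
\begin{equation}\label{rearr}
\Big(\sum_{\mu\ge1}\big\|\langle k\rangle^sc_k^*(\mu)\big\|_{\ell^q(k\in\Z^d)}^r\Big)^{1/r}<\infty,
\end{equation}
where $c_k^*$ is the nonincreasing rearrangement of $(|\Box_kg(z)|)_{z\in\Z^d}$.
\end{thm}

We turn to $M^{s,\alpha}_{p,q}(\R^n)$. Throughout, $0\le\alpha<1$, $0<p,q\le\infty$ and $s\in\R$. For $w\ge p$ put
\begin{gather*}
\sigma_w=s-\frac{\alpha m}p-\alpha d\Big(\frac1p-\frac1w\Big)-(1-\alpha)m\Big(\frac1{w\wedge1}-\frac1q\Big)_+,\qquad\sigma_*=\sigma_{p\vee1},\\
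u=p\vee(q\wedge1),\qquad\theta(p,q)=\max\Big\{0,\ \frac1q-\frac1p,\ \frac1q+\frac1p-1\Big\}.
\end{gather*}
Thus $u=p$ exactly when $p\ge1$ or $q\le p$. Let $j\ge0$ and $k\in\Z^d$ with $|k|\le2^{(1-\alpha)j+2}$. A \emph{$(j,k)$-block}, or block of level $j$, is a function $g\in L^p(\R^d)$ with spectrum in $\Omega_{jk}=2^{\alpha j}(k+[-4,4]^d)$. We set
$$[g]_j=2^{j\sigma_p}\|g\|_p+2^{j\sigma_u}\|g\|_u.$$
Let $T$ be the space of sums $g=\sum_j\sum_kg_{jk}$ of $(j,k)$-blocks with $\|[g_{jk}]_j\|_{\ell^q}<\infty$, and let $\|g\|_T$ be the infimum of this quantity.

\begin{thm}\label{B}
The trace exists on $M^{s,\alpha}_{p,q}(\R^n)$ if and only if
\begin{equation}\label{ex}
\sigma_*>0,\qquad\text{or}\qquad\sigma_*=0\ \text{ and }\ q\le1.
\end{equation}
In this case its range is $T$. Moreover:

{\rm(i)} $T=M^{\sigma_p,\alpha}_{p,q}(\R^d)\cap M^{\sigma_u,\alpha}_{u,q}(\R^d)$ if and only if
\begin{equation}\label{reg}
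\sigma_p>\alpha d\,\theta(p,q),\qquad\text{or}\qquad\sigma_p=\alpha d\,\theta(p,q)\ \text{ and }\ q\le p\wedge1.
\end{equation}

{\rm(ii)} $T=L^p(\R^d)$ if $\alpha>0$, $\sigma_*=0$ and $1\le p<\infty$.
\end{thm}

The intersection in (i) occurs already for modulation spaces. For example, $\Tr M^s_{1/2,1}=M^{s-1}_{1/2,1}\cap M^s_{1,1}$ if $m=1$ and $s>1$. The space $T$ is modelled on the approximation spaces of \cite{FJS}. As in that paper, in some parameter ranges we describe the range only through decompositions. The next theorem says exactly which $\alpha$-modulation spaces contain it.

\begin{thm}\label{C}
Let $0<P,Q\le\infty$ and $t\in\R$. Put $\rho=P\wedge1$, $v=p\vee\rho$, $\sigma=\sigma_v$, $\tau=t+\alpha d(1/v-1/P)$ and
\begin{align*}
E_0&=\alpha d(1/v-1)_+-\sigma,\\
E_1&=\tau-\sigma+(1-\alpha)d(1/Q-1/q)_+,\\
E_2&=\alpha\tau-\sigma+\alpha(1-\alpha)d\,\theta(v,Q).
\end{align*}
Then $\Tr:M^{s,\alpha}_{p,q}(\R^n)\to M^{t,\alpha}_{P,Q}(\R^d)$ is bounded if and only if $p\le P$, $E_0,E_1,E_2\le0$, and the following hold, where {\rm(c)--(e)} are required only for $\alpha>0$:
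\begin{itemize}
\item[\rm(a)] if $E_0=0$, then $q\le\rho$;
\item[\rm(b)] if $E_1=0$, then $q\le Q$;
\item[\rm(c)] if $E_2=0$, then $q\le Q$;
\item[\rm(d)] if $E_0=E_2=0$, then $Q=\infty$ or $1<v\le Q$;
\item[\rm(e)] if $E_1=E_2=0$, then $q<Q$ or $q\le\rho$.
\end{itemize}
\end{thm}

In particular, \eqref{old} is bounded if and only if $t\ge\alpha d\,\theta(p,q)$. This is a larger range than in \cite{FHW} whenever $\alpha>0$, $1<p<\infty$ and $q<\infty$. The index $\theta$ is the one known from embeddings between $\alpha$-modulation spaces \cite{HW,GFWZ}.

\begin{thm}\label{D}
Assume \eqref{ex}. Then $\Tr$ is a retraction from $M^{s,\alpha}_{p,q}(\R^n)$ in exactly two cases:

{\rm(A)} $u=p$ and \eqref{reg} holds. The range is then $M^{\sigma_p,\alpha}_{p,q}(\R^d)$.

{\rm(B)} $\alpha=s=0$ and $p<q\le1$. The range is then $M^0_{q,q}(\R^d)$.
\end{thm}

For the borderline Besov spaces $B^{1/p}_{p,1}$, $1\le p<\infty$, the lack of a linear extension is due to Peetre and to Burenkov and Gol'dman (see \cite{FJS}). Theorem \ref{D} shows that here it occurs on open sets of parameters.

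We use the following notation: $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$, $a_+=a\vee0$ and $\langle\xi\rangle=1+|\xi|$, where $|\cdot|$ is the maximum norm. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-\ii x\cdot\xi}dx$, and the spectrum of $f$ is the support of $\hat f$. Unless indices are specified, $\|\cdot\|_{\ell^q}$ is taken over all free indices. Equal spaces have equivalent quasi-norms. The constants in $\lesssim$ and $\sim$ depend only on the parameters, unless stated otherwise.

\section{$\alpha$-modulation spaces}

\subsection{Definition}

Fix $0\le\chi\in C_c^\infty((-1,1))$ with $\sum_k\chi(\cdot-k)=1$, and write $\chi$ also for its tensor powers. Put $\Box_k=\chi(D-k)$. The anisotropic modulation spaces of \cite{FHW} are defined by
$$\|f\|_{M^s_{p,q,r}}=\Big\|\,\big\|\langle k\rangle^s\|\Box_{(k,\nu)}f\|_p\big\|_{\ell^q(k\in\Z^d)}\Big\|_{\ell^r(\nu\in\Z^m)}.$$
Let $(\varphi_j)_{j\ge0}$ be the usual nonnegative dyadic partition of unity. Thus $\varphi_0=1$ for $|\xi|\le1$, $\varphi_0=0$ for $|\xi|\ge2$, and $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\ge1$. We call $\operatorname{supp}\varphi_j$ the $j$-th shell. In any dimension, put
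$$\psi_{jk}=\varphi_j\,\chi(2^{-\alpha j}\cdot-k),\qquad\Box_{jk}=\psi_{jk}(D),\qquad\|f\|_{M^{s,\alpha}_{p,q}}=\big\|2^{js}\|\Box_{jk}f\|_p\big\|_{\ell^q}.$$
The nonzero $\psi_{jk}$ form a bounded admissible partition of unity for an $\alpha$-covering, so this is the usual space \cite{Gr,HW}. We write $M^s_{p,q}=M^{s,0}_{p,q}$. The space $M^{s,\alpha}_{p,q}$ is $r$-normed for $r\le p\wedge q\wedge1$, that is, $\|\cdot\|^r$ is subadditive.

\subsection{Functions with compact spectrum}

We recall some facts from \cite[Chapter 1]{T2}. They hold in every dimension. If $f\in L^p(\R^d)$ has spectrum of diameter $\lesssim b$, then
\begin{equation}\label{nik}
\|f\|_w\lesssim b^{d(1/p-1/w)}\|f\|_p\quad(w\ge p),\qquad\|\psi(D)f\|_p\lesssim(b/a)^{d(1/p-1)_+}\|f\|_p.
\end{equation}
Here $a\lesssim b$, and $\psi(\xi_0+a\,\cdot)$ lies in a fixed bounded subset of $C_c^\infty$ for some $\xi_0$. For such an $f$ on $\R^n$, the first inequality in the variable $y$ gives
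\begin{equation}\label{slice}
\sup_y\|f(\cdot,y)\|_{L^p(\R^d)}\lesssim b^{m/p}\|f\|_{L^p(\R^n)}.
\end{equation}
Suppose that $f_\iota$ has spectrum in a set of diameter $\lesssim2^{\alpha j_\iota}$ on which $\langle\xi\rangle\sim2^{j_\iota}$, and that each $\operatorname{supp}\psi_{jk}$ meets $O(1)$ of these sets. Then \eqref{nik} gives
\begin{equation}\label{syn}
\Big\|\sum_\iota f_\iota\Big\|_{M^{s,\alpha}_{p,q}}\lesssim\big\|2^{sj_\iota}\|f_\iota\|_p\big\|_{\ell^q}.
\end{equation}
If the sets are cubes of side $\sim2^{\alpha j_\iota}$ whose doubles are disjoint, the reverse inequality also holds, because a smooth cut-off recovers each $f_\iota$.

Fix $\Phi\in\Sc(\R^d)$ with $0\le\hat\Phi\le1$, $\hat\Phi=1$ on $[-1,1]^d$ and $\hat\Phi=0$ outside $[-2,2]^d$. Define $\Phi_{jk}$ by $\hat\Phi_{jk}=\hat\Phi(2^{-\alpha j}\cdot-k)$, so that $\|\Phi_{jk}\|_w\sim2^{\alpha jd(1-1/w)}$. If $g$ has spectrum in $\xi_0+[-b,b]^d$, the sampling theorem and the Plancherel--P\'olya inequality give
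\begin{equation}\label{samp}
g(x)=\sum_{z\in\Z^d}c_z\Phi(bx-z)e^{\ii\xi_0\cdot(x-z/b)},\quad c_z=g(z/b),\quad\|g\|_w\sim b^{-d/w}\|c\|_{\ell^w}.
\end{equation}
For an arbitrary $c\in\ell^w$, the series has spectrum in $\xi_0+[-2b,2b]^d$ and $L^w$ norm $\lesssim b^{-d/w}\|c\|_{\ell^w}$.

We need two more elementary facts. For finitely many $h_\nu\in\Sc$, distinct points $x_\nu$ and $0<w\le\infty$,
\begin{equation}\label{far}
\lim_{L\to\infty}\Big\|\sum_\nu h_\nu(\cdot-Lx_\nu)\Big\|_w=\big\|\|h_\nu\|_w\big\|_{\ell^w}.
\end{equation}
For independent random signs $\epsilon_\nu$, finitely many $z_\nu\in\mathbb C$ and $0<w<\infty$,
\begin{equation}\label{sign}
\Ex\Big|\sum_\nu\epsilon_\nu z_\nu\Big|^w\ge\tfrac12\max_\nu|z_\nu|^w.
\end{equation}
The latter holds because $|a+z|\vee|a-z|\ge|z|$.

\subsection{Splitting a sequence}

\begin{lem}\label{pack}
Let $0<p<1$, $c\in\ell^p$ and $N\in\mathbb N$. For each of the two bounds
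$$\|c^\nu\|_{\ell^p}\lesssim c^*(\nu)+N^{-1/p}\|c\|_{\ell^p},\qquad\|c^\nu\|_{\ell^p}\lesssim N^{-1}\|c\|_{\ell^1}+N^{-1/p}\|c\|_{\ell^p},$$
there is a splitting $c=c^1+\dots+c^N$, with $|c^\nu|\le|c|$ termwise, that satisfies the bound for all $\nu$.
\end{lem}
{\bf Proof.} List the entries by decreasing modulus, and let $c^\nu$ consist of those in positions $\nu,\nu+N,\nu+2N,\dots$. Except for the first, each has $p$-th power at most the mean of the $p$-th powers over the $N$ positions ending at it. Hence $\|c^\nu\|_{\ell^p}^p\le c^*(\nu)^p+N^{-1}\|c\|_{\ell^p}^p$.

For the second bound, put $a=\|c\|_{\ell^1}/N$ and first cut each nonzero $c_z$ into $\lceil|c_z|/a\rceil$ equal parts. All parts have modulus at most $a$, and the entries that are really cut yield at most $2N$ parts. Distributing the parts as before gives $\|c^\nu\|_{\ell^p}^p\le3a^p+N^{-1}\|c\|_{\ell^p}^p$. \qed

From now on, $\phi\in\Sc(\R^m)$ has $\phi(0)=1$ and spectrum in $[-\frac12,\frac12]^m$.

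\section{Proof of Theorem \ref{A}}

Write $Y=M^s_{p,q}(\R^d)$. For $f\in M^s_{p,q,r}$ put $g_\nu=\sum_k(\Box_{(k,\nu)}f)(\cdot,y)$. By \eqref{slice} and \eqref{syn},
$$\big\|\sup_y\|g_\nu\|_Y\big\|_{\ell^r}\lesssim\|f\|_{M^s_{p,q,r}}.$$
If $r\le1$, then $\sum g_\nu$ converges in the Banach space $M^s_{\infty,\infty}$, uniformly in $y$. So $f\in C(\R^m;\Sc')$ and the trace exists.

Conversely, given $g_\nu\in Y$, the function $f=\sum_\nu g_\nu(\bar x)\phi(y)e^{\ii\nu\cdot y}$ has norm $\lesssim\|\|g_\nu\|_Y\|_{\ell^r}$. Taking finitely many $g_\nu=c_\nu\Phi$ shows that the trace cannot exist if $r>1$. For $r\le1$ we conclude that the range is
$$Z=\Big\{g=\sum_\nu g_\nu:\ \sum_\nu\|g_\nu\|_Y^r<\infty\Big\},$$
with the infimum quasi-norm. Also, $\Tr$ is a retraction if and only if a decomposition with $\sum\|g_\nu\|_Y^r\lesssim\|g\|_Z^r$ can be chosen linearly in $g$.

Put $\Psi_{kz}=\Phi(x-z)e^{\ii k\cdot(x-z)}$ and $c_{kz}(g)=\Box_kg(z)$. By \eqref{samp}, $g=\sum c_{kz}(g)\Psi_{kz}$, and $\|g\|_Y$ is equivalent to the weighted $\ell^q_k(\ell^p_z)$ norm of these coefficients.

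\medskip
{\it Case 1.} $r\le p$ or $r\ge q$. The space $M^s_{p\vee r,q\vee r}$ is $r$-normed and contains $Y$, so it contains $Z$. For the converse, take as pieces $g$ itself if $r\le p\wedge q$, the functions $\Box_kg$ if $q<r\le p$, and the functions $c_{kz}(g)\Psi_{kz}$ if $p<r$ and $q\le r$. These choices are linear and have the required bound.

\medskip
{\it Case 2.} $p<r=1<q$. Clearly $Z$ embeds in the closure of $Y$ in $M^s_{1,q}$. For $g\in Y$, apply the second part of Lemma \ref{pack} to each row $(c_{kz}(g))_z$. This gives $g=g_1+\dots+g_N$ with
$$\sum_\nu\|g_\nu\|_Y\lesssim\|g\|_{M^s_{1,q}}+N^{1-1/p}\|g\|_Y.$$
Letting $N\to\infty$, we get $\|g\|_Z\lesssim\|g\|_{M^s_{1,q}}$. This extends to the closure by summing a series.

\medskip
{\it Case 3.} $p<r<w:=q\wedge1$. Let $g_\mu$ be the sum over $k$ of the $\mu$-th largest term of the $k$-th row. These pieces show that $\|g\|_Z$ is dominated by \eqref{rearr}.

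Conversely, let $g=\sum_{\nu\ge1}g_\nu$ with $a_\nu=\|g_\nu\|_Y$ nonincreasing. We estimate $\sum_{\nu\le\mu}g_\nu$ in the $p$-normed space $Y$ and the rest in the $w$-normed space $M^s_{w,q}$. Using $(c+c')^*(2\mu-1)\le c^*(\mu)+c'^*(\mu)$ and Chebyshev's inequality, we get
$$\|\langle k\rangle^sc_k^*(2\mu-1)\|_{\ell^q(k)}\lesssim\Big(\frac1\mu\sum_{\nu\le\mu}a_\nu^p\Big)^{1/p}+\Big(\frac1\mu\sum_{\nu>\mu}a_\nu^w\Big)^{1/w}.$$
The first term has $\ell^r$ norm $\lesssim\|a\|_{\ell^r}$ by Hardy's inequality, since $r>p$. Since $r<w$, the sum of the $r$-th powers of the second term is
$$\lesssim\sum_{i\ge0}2^{i(1-r/w)}\sum_{j\ge i}2^{jr/w}a_{2^j}^r\lesssim\|a\|_{\ell^r}^r.$$

\medskip
It remains to exclude a linear decomposition $g=\sum_\nu S_\nu g$ when $p<r<q$. Put $\omega_\nu(k,z)=c_{kz}(S_\nu\Psi_{kz})$. Then $\sum_\nu\omega_\nu(k,z)=c_{kz}(\Psi_{kz})=(2\pi)^{-d}$. Fix $k$ and $\nu$. For a finite set $F\subset\Z^d$, \eqref{sign} gives, with constants depending on $k$,
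$$\sum_{z\in F}|\omega_\nu(k,z)|^p\lesssim\Ex\Big\|S_\nu\sum_{z\in F}\epsilon_z\Psi_{kz}\Big\|_Y^p\lesssim(\#F)^{p/r}.$$
As $p<r$, it follows that $\omega_\nu(k,z)\to0$ when $z\to\infty$. Hence, for $N$ different values of $k$, we can successively choose points $z_k$ and disjoint finite sets $I_k$ with $\sum_{\nu\in I_k}|\omega_\nu(k,z_k)|\ge\frac12(2\pi)^{-d}$. Let $g=\sum_k\epsilon_k\langle k\rangle^{-s}\Psi_{kz_k}$. By \eqref{sign} and $r\le1$,
$$N\lesssim\sum_k\sum_{\nu\in I_k}|\omega_\nu(k,z_k)|^r\lesssim\Ex\sum_\nu\|S_\nu g\|_Y^r\lesssim\Ex\|g\|_Y^r\lesssim N^{r/q}.$$
This is false for large $N$. \qed

\section{Proof of Theorem \ref{B}}

Put $N_j=\lceil2^{(1-\alpha)j}\rceil^m$. Up to constants, this bounds the number of cubes of level $j$ in $\R^n$ lying over one cube in $\R^d$. The first lemma restricts each piece separately, as in \cite{FHW}.

\begin{lem}\label{res}
For $f\in M^{s,\alpha}_{p,q}(\R^n)$ and $y\in\R^m$, the function
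$$g_{jk}=\sum_{\nu\in\Z^m}(\Box_{j,(k,\nu)}f)(\cdot,y)$$
is a $(j,k)$-block. For every $w\ge p$,
$$\big\|2^{j\sigma_w}\sup_y\|g_{jk}\|_w\big\|_{\ell^q}\lesssim\|f\|_{M^{s,\alpha}_{p,q}}.$$
\end{lem}
{\bf Proof.} The sum has $O(N_j)$ nonzero terms. By \eqref{slice} and \eqref{nik}, each has $L^w$ norm $\lesssim2^{\alpha j(m/p+d/p-d/w)}\|\Box_{j,(k,\nu)}f\|_p$. Now use the $(w\wedge1)$-triangle inequality and H\"older's inequality in $\nu$. \qed

\begin{lem}\label{ext}
Given $(j,k)$-blocks $g_{jk}$, there are $f_{jk}$ with compact spectrum such that $f_{jk}(\cdot,0)=g_{jk}$ and
$$\Big\|\sum f_{jk}\Big\|_{M^{s,\alpha}_{p,q}}\lesssim\|[g_{jk}]_j\|_{\ell^q}.$$
If $g_{jk}\in\Sc$, then $f_{jk}\in\Sc$. If $u=p$, then $f_{jk}$ depends linearly on $g_{jk}$.
\end{lem}
{\bf Proof.} Write $g=g_{jk}$ and $N=N_j=K^m$. We split $g=\sum_\nu h_\nu$, with $\nu\in\{K+1,\dots,2K\}^m$ and spectra in the double of $\Omega_{jk}$, so that
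\begin{equation}\label{split}
2^{j(s-\alpha m/p)}\big\|\|h_\nu\|_p\big\|_{\ell^q}\lesssim[g]_j.
\end{equation}
If $q\le p\wedge1$, take one $h_\nu$ equal to $g$ and the others zero. If $p\ge1$ and $q>1$, take $h_\nu=g/N$. If $p<1$ and $q>p$, expand $g$ by \eqref{samp} and split the coefficients by Lemma \ref{pack}, using its first part if $q\le1$ and its second if $q>1$. In both cases
$$\big\|\|h_\nu\|_p\big\|_{\ell^q}\lesssim N^{1/q-1/p}\|g\|_p+N^{1/q-1/u}2^{-\alpha jd(1/p-1/u)}\|g\|_u,$$
which gives \eqref{split}. Now put
$$f_{jk}=\sum_\nu h_\nu(\bar x)\,\phi(2^{\alpha j}y)\,e^{\ii2^{\alpha j}\nu\cdot y}.$$
On the spectrum of each term $\langle\xi\rangle\sim2^j$, so \eqref{syn} and \eqref{split} give the estimate. The last two assertions are clear from the construction. \qed

Assume \eqref{ex} and let $w=p\vee1$. If $p<1$, then $\sigma_*=\sigma_u-\alpha d(1/u-1)$. So, by \eqref{nik}, every block of level $j$ satisfies
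\begin{equation}\label{low}
2^{j\sigma_*}\|g\|_w\lesssim[g]_j.
\end{equation}
The support of $\psi_{il}$ meets $O(1)$ cubes $\Omega_{jk}$ of each level $j\ge i-4$, and none of lower level. Hence $g_j=\sum_kg_{jk}$ satisfies
\begin{equation}\label{tail}
\|\Box_{il}g_j\|_w\lesssim2^{-j\sigma_*}\sup_k[g_{jk}]_j.
\end{equation}
By \eqref{ex}, $\sum_jg_j$ converges absolutely in $M^{0,\alpha}_{w,\infty}$, and $T\subset M^{\sigma_*,\alpha}_{w,\infty}$. For the blocks of Lemma \ref{res} the convergence is uniform in $y$. Thus $M^{s,\alpha}_{p,q}\subset C(\R^m;\Sc')$, and $\Tr$ maps it boundedly into $T$.

The series in Lemma \ref{ext} converges in $M^{s,\alpha}_{p,q}$ if $q<\infty$. If $q=\infty$, it converges in $M^{s-\varepsilon,\alpha}_{p,q}$, on which the trace still exists for small $\varepsilon>0$. Its trace is therefore $\sum g_{jk}$, and the range is $T$.

To see that \eqref{ex} is necessary, put
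$$\beta_j=\Phi_{j0}\quad(p\le1),\qquad\beta_j=\Phi\quad(p>1).$$
Then $\beta_j$ is a $(j,0)$-block, $\hat\beta_j=1$ on $[-1,1]^d$, and
\begin{equation}\label{beta}
[\beta_j]_j\lesssim2^{j\sigma_*}.
\end{equation}
Suppose that the trace exists. Extend a finite sum $\sum c_j\beta_j$ by Lemma \ref{ext} and test its trace against $\mathscr F^{-1}\chi$. This gives $|\sum c_j|\lesssim\|2^{j\sigma_*}c_j\|_{\ell^q}$, which forces \eqref{ex}.

In the situation of (ii), $T\subset L^p$ because $q\le1$. Conversely, any $g\in L^p$ is a sum of functions $h_\nu$, $\nu\ge1$, with compact spectra and $\|h_\nu\|_p\lesssim2^{-\nu}\|g\|_p$. Since $\alpha>0$, we may regard $h_\nu$ as a $(j_\nu,0)$-block with $j_1<j_2<\cdots$. This proves (ii). Part (i) is proved at the end of the next section. \qed

\section{Proof of Theorem \ref{C}}

Put $\kappa=(1/v-1)_+$. Let $v^*=v\vee v'$ if $v\ge1$, let $v^*=\infty$ if $v<1$, and set $\lambda(R)=(1/R-1/v^*)_+$. Then $\theta(v,R)=\kappa+\lambda(R)$ and
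\begin{equation}\label{id}
E_2=\alpha E_1+(1-\alpha)E_0+\alpha(1-\alpha)d\big(\lambda(Q)-(1/Q-1/q)_+\big).
\end{equation}
If $p\le P$, then $v\le P$ and $\rho=v\wedge1$.

\subsection{Sufficiency}

We use one endpoint embedding, due to Kato \cite{Ka} and to Zhao, Gao and Guo \cite[Theorem 1.1]{ZGG}:
\begin{equation}\label{kato}
L^v(\R^d)\subset M^{-(1-\alpha)d\theta(v,Q),\,\alpha}_{v,Q}(\R^d)\qquad(1<v<\infty,\ v\le Q).
\end{equation}

\begin{lem}\label{one}
For a $(j,k)$-block $h$, $i\le j+4$ and $0<R\le\infty$,
$$\big\|\|\Box_{il}h\|_v\big\|_{\ell^R(l)}\lesssim2^{\alpha(j-i)d\kappa+(\min(i,\alpha j)-\alpha i)d\lambda(R)}\|h\|_v.$$
\end{lem}
{\bf Proof.} Let $R=v^*$. For $v\le1$ and $v=\infty$ the claim follows from \eqref{nik}, and for $v=2$ from Plancherel's theorem. The other $v$ follow by interpolating the map $h\mapsto(\Box_{il}h)_l$. For general $R$ use H\"older's inequality, since only $O(2^{(\min(i,\alpha j)-\alpha i)d})$ terms are nonzero. \qed

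Since $\sigma_*\ge-E_0$, the hypotheses imply \eqref{ex}. Write $g=\Tr f=\sum g_{jk}$ as in Lemma \ref{res}, and put
$$g_j=\sum_kg_{jk},\qquad a_{jk}=2^{j\sigma}\|g_{jk}\|_v,\qquad a_j=\|a_{jk}\|_{\ell^q(k)}.$$
By \eqref{nik}, $M^{\tau,\alpha}_{v,Q}\subset M^{t,\alpha}_{P,Q}$. So it suffices to prove $\|g\|_{M^{\tau,\alpha}_{v,Q}}\lesssim\|a_j\|_{\ell^q}$.

We may assume $q\le Q$. Indeed, if $Q<q$, replace $(\tau,Q)$ by $(\tau',q)$, where $\tau'=\tau+(1-\alpha)d(1/Q-1/q)+\varepsilon$. By H\"older's inequality the target only becomes smaller. The number $E_0$ is unchanged, and $E_1$ becomes $E_1'=E_1+\varepsilon$. By \eqref{id}, $E_2$ becomes $E_2+\alpha\varepsilon$ if $q\le v^*$, and $\alpha E_1'+(1-\alpha)E_0$ if $q>v^*$. By (b) and (c), for small $\varepsilon>0$ the new $E_1$ is negative, and so is the new $E_2$ when $\alpha>0$.

Let $b_{ij}\le a_j$ be the $\ell^q$ norm of those $a_{jk}$ for which $\Omega_{jk}$ meets the $i$-th shell. Each $\operatorname{supp}\psi_{il}$ meets $O(1)$ cubes of level $j$. So for $R\ge q$, Lemma \ref{one} gives
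\begin{gather}
2^{i\tau}\big\|\|\Box_{il}g_j\|_v\big\|_{\ell^R(l)}\lesssim2^{e_R(i,j)}b_{ij}\qquad(i\le j+4),\label{main}\\
e_R(i,j)=i\tau-j\sigma+\alpha(j-i)d\kappa+(\min(i,\alpha j)-\alpha i)d\lambda(R).\nonumber
\end{gather}
The function $e_Q$ is linear on each of the cones $0\le i\le\alpha j$ and $i\ge\alpha j$, and
$$e_Q(0,j)=jE_0,\qquad e_Q(\alpha j,j)=jE_2,\qquad e_Q(j,j)=jE_1.$$
In particular $e_Q\le C$ for $i\le j+4$. Note also that $\Omega_{jk}$ meets $O(1)$ shells if $|k|\ge8$, and only shells with $i\le\alpha j+C$ if $|k|<8$.

\medskip
{\it Case 1.} $q\le\rho$. The target is $q$-normed, so it suffices to show that $\|g_{jk}\|_{M^{\tau,\alpha}_{v,Q}}\lesssim a_{jk}$. By \eqref{main}, this holds if the $\ell^Q$ norm of $2^{e_Q(i,j)}$ over the shells meeting $\Omega_{jk}$ is bounded. That is so unless $\alpha>0$, $E_0=E_2=0$ and $Q<\infty$. In this exceptional situation (d) gives $1<v\le Q$. Then $\sigma=0$ and $\tau=-(1-\alpha)d\theta(v,Q)$, and \eqref{kato} applies.

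\medskip
{\it Case 2.} $q>\rho$, and either $\alpha=0$ or $(E_1,E_2)\ne(0,0)$. By (a), $E_0<0$. Take $\delta=1$ if $\alpha=0$ or $E_2<0$, and $\delta=\alpha$ otherwise. Then $e_Q(i,j)\le C-\varepsilon|i-\delta j|$ for some $\varepsilon>0$. The $\rho$-triangle inequality and Schur's test give
$$\|g\|^\rho_{M^{\tau,\alpha}_{v,Q}}\lesssim\Big\|\sum_j2^{-\varepsilon\rho|i-\delta j|}a_j^\rho\Big\|_{\ell^{Q/\rho}(i)}\lesssim\|a_j\|^\rho_{\ell^Q}\le\|a_j\|^\rho_{\ell^q}.$$

{\it Case 3.} $q>\rho$, $\alpha>0$ and $E_1=E_2=0$. Now $\tau=\sigma=\alpha d\theta(v,Q)$ and $E_0=-\alpha d\lambda(Q)<0$. Together with (e), this gives $q<Q<v^*$. For $i\le\alpha j$ we have $e_Q(i,j)=(\alpha j-i)E_0/\alpha$, and these terms are treated as in Case 2.

For the other terms we use a gain of the kind familiar from refined Strichartz estimates \cite{BV}. Fix $i$, and for $\alpha j<i\le j+4$ put $F_j(l)=(2^{i\tau}\|\Box_{il}g_j\|_v)^\rho$. By \eqref{main},
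$$\|F_j\|_{\ell^{R/\rho}}\lesssim2^{\alpha d\rho(j-i)(1/R-1/Q)}b_{ij}^\rho\qquad\text{for }R=q\text{ and }R=v^*.$$
Write $1/Q=(1-\vartheta)/q+\vartheta/v^*$. The last bounds are those of the discrete $J$-method for the space
$$(\ell^{q/\rho},\ell^{v^*/\rho})_{\vartheta,q/\rho}=\ell^{Q/\rho,\,q/\rho}\subset\ell^{Q/\rho};$$
see \cite[Lemma 3.2.3, Theorems 3.3.1 and 5.3.1]{BL}. Hence
$$\Big\|\sum_jF_j\Big\|_{\ell^{Q/\rho}}^{1/\rho}\lesssim\Big(\sum_{j<i/\alpha}b_{ij}^q\Big)^{1/q}.$$
Each $\Omega_{jk}$ meets $O(1)$ shells with $i>\alpha j$, so $\sum_{i>\alpha j}b_{ij}^q\lesssim a_j^q$. Taking the $\ell^Q$ norm in $i$, which is at most the $\ell^q$ norm, finishes the proof.

\subsection{Test functions}

Let $p\le P$. For a block $h$ of level $j$ put
$$\{h\}_j=\max_{w=p,u}2^{j\sigma+\alpha jd(1/w-1/v)}\|h\|_w.$$
Then $\{\beta_j\}_j\lesssim2^{-jE_0}$. If $u=v=p$, then $\{h\}_j\sim[h]_j$.

Let $\mathbf e=(1,0,\dots,0)$. Choose $\eta\in C_c^\infty$ with $0\le\eta\le1$, supported in $|\xi-\mathbf e|\le1/4$ and equal to $1$ for $|\xi-\mathbf e|\le1/8$. For large $i$ put
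$$K_i=2^{(1-\alpha)i},\qquad W_i=2^{i\sigma+\alpha id(1-1/v)},\qquad\mathcal L_i=\{l\in10\Z^d:\eta(l/K_i)\ne0\}.$$
For $l\in\mathcal L_i$, let $\Psi_{il}=\Phi_{il}$ if $p\le2$, and $\Psi_{il}=\Phi_{il}(\cdot-2^{-\alpha i}l)$ if $p>2$. These are $(i,l)$-blocks with $\{\Psi_{il}\}_i\sim W_i$. The reverse of \eqref{syn} applies to them, so
\begin{equation}\label{tar}
\Big\|\sum c_{il}\Psi_{il}\Big\|_{M^{t,\alpha}_{P,Q}}\sim\big\|2^{i(\tau-\sigma)}W_ic_{il}\big\|_{\ell^Q}.
\end{equation}
This remains true if the $\Psi_{il}$ are translated arbitrarily. For $\zeta\in\R^d$ define
$$G_i=\sum_{l\in\mathcal L_i}\eta(l/K_i)e^{\ii l\cdot\zeta}\Psi_{il}.$$

\begin{lem}\label{cost}
Let $\alpha>0$ and $\gamma=\min(1/v,1-1/v)$. For each $j$ with $i\le j\le i/\alpha$, the function $G_i$ is a sum of $O(2^{(i-\alpha j)d})$ $(j,k)$-blocks $h_{jk}\in\Sc$ such that, uniformly in $\zeta$,
$$\|\{h_{jk}\}_j\|_{\ell^q(k)}\lesssim W_iK_i^{d/q}\,2^{(j-i)(\sigma-\alpha d(1/q-\gamma))}.$$
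\end{lem}
{\bf Proof.} Put $a=2^{\alpha i}$ and $B=2^{\alpha(j-i)}\in[1,K_i]$. Define $h_{jk}$ by inserting the factor $\chi(l/B-k)$ in the sum for $G_i$. This is a $(j,k)$-block, and it is nonzero for $O((K_i/B)^d)$ values of $k$.

If $p\le2$, then $h_{jk}$ is $a^d\Phi(ax)$ times a trigonometric polynomial in $ax+\zeta$. By Poisson summation, for every $M$ this polynomial is $O\big(B^d(1+B\operatorname{dist}(ax+\zeta,\frac\pi5\Z^d))^{-M}\big)$. Hence $\|h_{jk}\|_w\lesssim(aB)^{d(1-1/w)}$ for all $w$.

If $p>2$, then $u=v=p$, and $|h_{jk}|$ is bounded by a sum of $O(B^d)$ functions $a^d|\Phi(ax-l)|$. Hence $\|h_{jk}\|_p\lesssim a^{d(1-1/p)}B^{d/p}$.

In both cases $\{h_{jk}\}_j\lesssim W_i2^{(j-i)\sigma}B^{d\gamma}$, and the lemma follows. \qed

\subsection{Necessity}

Assume that $\Tr$ is bounded. By Lemma \ref{ext}, finite sums of blocks in $\Sc$ satisfy
\begin{equation}\label{nec}
\Big\|\sum h_{jk}\Big\|_{M^{t,\alpha}_{P,Q}}\lesssim\|[h_{jk}]_j\|_{\ell^q}.
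\end{equation}
Apply this to the sum of $N$ widely separated translates of $\Phi$. By \eqref{far}, $N^{1/P}\lesssim N^{1/p}$, so $p\le P$.

\begin{lem}\label{amp}
For finitely many blocks $h_{jk}\in\Sc$ and $h_j=\sum_kh_{jk}$,
$$\Big\|\sum_jh_j\Big\|_{M^{t,\alpha}_{P,Q}}\lesssim\|\{h_{jk}\}_j\|_{\ell^q}.$$
If $P<1$, the left side can be replaced by the larger quantity
$$\Big\|2^{it}\Big(\sum_j\|\Box_{il}h_j\|_P^P\Big)^{1/P}\Big\|_{\ell^Q(i,l)}.$$
\end{lem}
{\bf Proof.} For $w=p,u$ we have $\sigma_w=\sigma+\alpha d(1/w-1/v)+(1-\alpha)m\Delta_w$, where
$$\Delta_w=(1/\rho-1/q)_+-(1/(w\wedge1)-1/q)_+.$$
If $P\ge1$, then $\Delta_w\le0$ and \eqref{nec} suffices.

Let $P<1$, so that $u\le1$. If $q\le P$, then $\Delta_w\le0$ and we put $n_j=1$. If $q>P$, then $\Delta_w=1/P-1/w$ and we put $n_j=N_j$. Choose distinct points $x_{j\nu}$ and set
$$\tilde h_{jk}=n_j^{-1/P}\sum_{\nu=1}^{n_j}h_{jk}(\cdot-Lx_{j\nu}).$$
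Since $\|\tilde h_{jk}\|_w\le n_j^{1/w-1/P}\|h_{jk}\|_w$, we have $[\tilde h_{jk}]_j\lesssim\{h_{jk}\}_j$. Apply \eqref{nec} to these blocks, let $L\to\infty$ and use \eqref{far}. \qed

{\it The condition $E_0\le0$ and {\rm(a)}.} Take $h_j=c_j\beta_j$ with $c_j\ge0$. Since $\Box_{00}\beta_j=\mathscr F^{-1}\chi$, Lemma \ref{amp} gives $\|c_j\|_{\ell^\rho}\lesssim\|2^{-jE_0}c_j\|_{\ell^q}$. Both claims follow.

\medskip
{\it The condition $E_1\le0$ and {\rm(b)}.} By Lemma \ref{amp} and \eqref{tar}, $\|2^{i(\tau-\sigma)}c_{il}\|_{\ell^Q}\lesssim\|c_{il}\|_{\ell^q}$. Use one $l$ for each $i$ if $q\le Q$. Otherwise use all of the $\sim K_i^d$ indices $l\in\mathcal L_i$ with equal coefficients. This gives $\|2^{iE_1}c_i\|_{\ell^Q}\lesssim\|c_i\|_{\ell^q}$, and both claims follow.

\medskip
If $\alpha=0$, then $E_2=E_0$ and we are done. Let $\alpha>0$. If $\lambda(Q)=0$, then \eqref{id} shows that $E_2\le0$, with equality only if $E_0=E_1=0$. In that event (c) and (e) follow from (b) and (a), and (d) follows from $Q\ge v^*$. So we assume $\lambda(Q)>0$. Then $Q<\infty$ and $\theta(v,Q)=1/Q-\gamma$.

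\medskip
{\it The condition $E_2\le0$ and {\rm(c)}.} Let $\tilde G_i=G_i/(2^{i(\tau-\sigma)}W_iK_i^{d/Q})$. By \eqref{tar}, $\|\sum c_i\tilde G_i\|_{M^{t,\alpha}_{P,Q}}\sim\|c_i\|_{\ell^Q}$. By Lemma \ref{cost} with $j=\lfloor i/\alpha\rfloor$, the function $\tilde G_i$ is a sum of $O(1)$ blocks $h$ with $\{h\}_j\lesssim2^{-iE_2/\alpha}$. Lemma \ref{amp} gives $\|c_i\|_{\ell^Q}\lesssim\|2^{-iE_2/\alpha}c_i\|_{\ell^q}$, and both claims follow.

\medskip
{\it Condition {\rm(d)}.} Let $E_0=E_2=0$, and suppose first that $v\le1$. Then $\tau=\alpha d\kappa-(1-\alpha)d/Q$ and $\{\beta_j\}_j\lesssim1$. For $i\le\alpha j-1$ we have $\Box_{il}\beta_j=\mathscr F^{-1}\psi_{il}$. Since $\sum_l\int\psi_{il}\sim2^{id}$, there are $\gtrsim K_i^d$ indices $l$ with $\int\psi_{il}\gtrsim2^{\alpha id}$. For these, $\|\mathscr F^{-1}\psi_{il}\|_P\gtrsim2^{\alpha id(1-1/P)}$ by \eqref{nik}. So each such shell contributes $\gtrsim1$ to the norm of $\beta_j$ in $M^{t,\alpha}_{P,Q}$. Lemma \ref{amp} gives $j^{1/Q}\lesssim1$, which is false.

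Hence $v=p>1$ and $\sigma=0$. Any $h\in\Sc$ with compact spectrum is a $(j,0)$-block for large $j$, so $\|h\|_{M^{t,\alpha}_{P,Q}}\lesssim\|h\|_p$. By the previous step $\|\tilde G_i\|_p\lesssim1$. Taking for $h$ a sum of widely separated translates of $N$ different $\tilde G_i$, we get $N^{1/Q}\lesssim N^{1/p}$. Thus $v\le Q$.

\medskip
{\it Condition {\rm(e)}.} Let $E_1=E_2=0$ and $q=Q$. Then $\tau=\sigma=\alpha d(1/q-\gamma)$, and the bound in Lemma \ref{cost} does not depend on $j$. Take $h_j=G_i$ for all of the $J\sim i$ integers $j\in[i,i/\alpha]$. Lemma \ref{amp} and \eqref{tar} give $J^{1/\rho}\lesssim J^{1/q}$, so $q\le\rho$. \qed

\subsection{Proof of Theorem \ref{B}(i)}

The decomposition $g=\sum\Box_{jk}g$ shows that the intersection is always contained in $T$. For $w\in\{p,u\}$, apply Theorem \ref{C} with $(t,P,Q)=(\sigma_w,w,q)$. Then
$$v=w,\quad E_1=0,\quad E_2=(1-\alpha)(\alpha d\theta(w,q)-\sigma_w),\quad E_0=\frac{E_2}{1-\alpha}-\alpha d\lambda(q).$$
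Since $\lambda(q)>0$ for $q\le1$, we find that $T\subset M^{\sigma_w,\alpha}_{w,q}$ if and only if \eqref{reg} holds with $w$ in place of $p$. If $u>p$, then
$$\sigma_u-\alpha d\theta(u,q)=\sigma_p-\alpha d\theta(p,q)+(1-\alpha)m(1/p-1/u).$$
So the condition for $p$ implies the one for $u$. \qed

\section{Proof of Theorem \ref{D}}

In case (A), apply Lemma \ref{ext} to the blocks $\Box_{jk}g$. Case (B) is Theorem \ref{A}(i) with $r=q$, because $M^0_{p,q}=M^0_{p,q,q}$.

If $\alpha=\sigma_*=0$, then $s=0$ and $q\le1$, so (A) or (B) holds. It therefore remains to exclude the three cases below. Suppose that $\mathcal E:T\to M^{s,\alpha}_{p,q}(\R^n)$ is a bounded linear right inverse of $\Tr$. Let $S_{jk}g$ be the blocks that Lemma \ref{res} assigns to $\mathcal Eg$ at $y=0$, and let $S_j=\sum_kS_{jk}$. These maps are linear, and
\begin{equation}\label{lin}
g=\sum_jS_jg,\qquad\|[S_{jk}g]_j\|_{\ell^q}\lesssim\|g\|_T.
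\end{equation}

{\it Case 1.} $u>p$ and $\sigma_*>0$. Here $p<1$ and $p<q$. Let $h=\Phi_{il}$, with $i$ large and $l\in\mathcal L_i$. Since $T\subset M^{\sigma_*,\alpha}_{1,\infty}$, we have $\|h\|_T\gtrsim2^{i\sigma_*}$. Let $N=N_i$. A sum $g=\sum_z\epsilon_zh(\cdot-z)$ of $N$ translates is an $(i,l)$-block, and the $p$- and $u$-triangle inequalities give
\begin{equation}\label{up}
\|g\|_T\le[g]_i\lesssim N^{1/u}2^{i\sigma_*}.
\end{equation}
Define $F_z(\bar x,y)=\mathcal E\big(h(\cdot-z)\big)(\bar x+z,y)$. These functions are bounded in $M^{s,\alpha}_{p,q}$, and $\Tr F_z=h$. Along some sequence $z\to\infty$ they converge in $\Sc'$ to a limit $F$. Then $\Box_{jk}F_z\to\Box_{jk}F$ boundedly and locally uniformly, and $F\in M^{s,\alpha}_{p,q}$ by Fatou's lemma. Since $\sigma_*>0$, the tails of the trace series are small uniformly in $z$, by \eqref{tail}. Hence $\Tr F=h$, and so $\|F\|_{M^{s,\alpha}_{p,q}}\gtrsim2^{i\sigma_*}$.

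Choose a ball $U\subset\R^n$ and a finite set $I$ of indices $(j,k)$ such that
$$\big\|2^{js}\|\Box_{jk}F\|_{L^p(U)}\big\|_{\ell^q(I)}\gtrsim2^{i\sigma_*}.$$
Take $N$ points $z$ of the sequence so far out that $\|\Box_{jk}F_z\|_{L^p(U)}\ge\frac12\|\Box_{jk}F\|_{L^p(U)}$ on $I$, and so far apart that the balls $U+(z,0)$ are disjoint. Form $g$ with these points and random signs. Applying \eqref{sign} on each ball, we get
$$\Ex\|\Box_{jk}\mathcal Eg\|_p^p\gtrsim N\|\Box_{jk}F\|_{L^p(U)}^p\qquad((j,k)\in I).$$
As $\ell^{q/p}$ is a normed space, it follows that $\Ex\|\mathcal Eg\|^p_{M^{s,\alpha}_{p,q}}\gtrsim N2^{ip\sigma_*}$. With \eqref{up} this gives $N^{1/p}\lesssim N^{1/u}$, which is false as $i\to\infty$.

\medskip
{\it Case 2.} $\sigma_*=0$ and $\alpha>0$. Let $w=p\vee1$. Since $q\le1$, \eqref{low} and \eqref{lin} give $\sum_j\|S_jg\|_w\lesssim\|g\|_T$. Let
$$h_\nu=e^{\ii\xi_\nu\cdot x}\Phi(x-z_\nu),\qquad\pi_\nu(g)=\|\Phi\|_2^{-2}\int g\,\overline{h_\nu},$$
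where $z_\nu=0$ if $p\le1$ and $z_\nu=\nu\mathbf e$ if $p>1$. We have $|\pi_\nu(g)|\lesssim\|g\|_w$ and $\sum_j\pi_\nu(S_jh_\nu)=1$. The terms with $2^{j+3}<|\xi_\nu|-2$ vanish. So we can successively choose the $\xi_\nu$ and disjoint finite sets $I_\nu$ such that
$$\Sigma:=\sum_{\nu=1}^N\sum_{j\in I_\nu}|\pi_\nu(S_jh_\nu)|\ge N/2.$$
Take $J$ so large that $h_1,\dots,h_N$ have spectra in $[-b,b]^d$, where $b=2^{\alpha J}$.

If $p>1$, then $g=\sum\epsilon_\nu h_\nu$ is a $(J,0)$-block, so $\|g\|_T\lesssim\|g\|_p\lesssim N^{1/p}$. Since $\pi_\nu(S_jh_\nu)=\Ex\,\epsilon_\nu\pi_\nu(S_jg)$, we get $\Sigma\lesssim\Ex\sum_j\|S_jg\|_p\lesssim N^{1/p}$.

If $p\le1$, then \eqref{samp} gives $h_\nu=\sum_zb^{-d}h_\nu(z/b)\,\beta_J(\cdot-z/b)$, with convergence in $T$. Since $|h_\nu|=|\Phi|$, \eqref{beta} yields
$$\Sigma\lesssim\sum_zb^{-d}|\Phi(z/b)|\sum_j\big\|S_j\big(\beta_J(\cdot-z/b)\big)\big\|_1\lesssim1.$$
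Both bounds contradict $\Sigma\ge N/2$ for large $N$.

\medskip
{\it Case 3.} $u=p$, $\sigma_*>0$, and \eqref{reg} fails. We use the notation of Section 5 with $P=v=p$ and $\sigma=\sigma_p$. Here $\sigma_*=\sigma-\alpha d\kappa$, so $\alpha d\kappa<\sigma\le\alpha d\theta(p,q)$. It follows that $\alpha>0$, $q<\infty$ and $\theta(p,q)=1/q-\gamma$. We claim that, uniformly in $\zeta$,
\begin{equation}\label{small}
\|G_i\|_T=o(W_iK_i^{d/q})\qquad(i\to\infty).
\end{equation}
If $\sigma<\alpha d\theta(p,q)$, this is Lemma \ref{cost} with $j=\lfloor i/\alpha\rfloor$. If $\sigma=\alpha d\theta(p,q)$, then $q>p\wedge1$, and $u=p$ forces $q>1$. Averaging the $J\sim i$ decompositions of Lemma \ref{cost} then gains the factor $J^{1/q-1}$.

Fix a large $i$, and for $l\in\mathcal L_i$ put $\pi_l(g)=\|\Psi_{il}\|_2^{-2}\int g\,\overline{\Psi_{il}}$. By H\"older's inequality and \eqref{low}, a block $h$ of level $j$ satisfies
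$$|\pi_l(h)|\lesssim W_i^{-1}2^{-(j-i)\sigma_*}[h]_j.$$
Moreover, $\pi_l$ annihilates the $(j,k)$-blocks for all $k$ if $j<i-C$, and for all but $O(1)$ values of $k$ otherwise. Since $\|\Psi_{il}\|_T\lesssim W_i$, there is an $M$, independent of $i$ and $l$, with $\sum_{j>i+M}|\pi_l(S_j\Psi_{il})|\le1/2$.

Let $S=\sum_{j\le i+M}S_j$. Each cube of level $j\le i+M$ meets the spectra of $O(1)$ functions $\Psi_{il}$. So \eqref{lin} gives
\begin{equation}\label{S}
\|\pi_l(Sg)\|_{\ell^q(l)}\lesssim W_i^{-1}\|g\|_T.
\end{equation}
Thus the matrix $s_{ll'}=\pi_l(S\Psi_{il'})$ satisfies $|s_{ll}|\ge1/2$ and $\sum_l|s_{ll'}|^q\lesssim1$. Consider the trigonometric polynomials
$$H_l(\zeta)=\pi_l(SG_i)=\sum_{l'}s_{ll'}\,\eta(l'/K_i)\,e^{\ii l'\cdot\zeta},$$
and let $\Ex$ denote the mean over $\zeta\in[0,2\pi]^d$. By \eqref{small} and \eqref{S},
\begin{equation}\label{last}
\sum_l\Ex|H_l|^q=o(K_i^d).
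\end{equation}
On the other hand, $\Ex|H_l|\ge|s_{ll}|\ge1/2$ for the $\sim K_i^d$ indices with $\eta(l/K_i)=1$. If $q\ge1$, this contradicts \eqref{last}. If $q<1$, then
$$\sum_l\|H_l\|_\infty^q\le\sum_{l,l'}|s_{ll'}|^q\lesssim K_i^d.$$
So at least half of those indices satisfy $\|H_l\|_\infty\le C$. For them $\Ex|H_l|^q\ge C^{q-1}/2$, which again contradicts \eqref{last}. \qed

\end{document}
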